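\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{{\cal D}}
\newcommand{\U}{{\cal U}}
\newtheorem{theorem}{Theorem}
\newtheorem{backtheorem}{Background Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\title{\sc Engel Structures Cannot Be Classified\\ up to Diffeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\bf Abstract: Engel structures have no local invariants, yet their global deformations can be nontrivial. Montgomery asked for a description of the deformation space. We show that on a closed four-manifold it cannot be described by invariants. For any analytic subset $A$ of $[0,1]$ we construct two smooth paths of Engel structures, arbitrarily near a Cartan prolongation. Their members at time $t$ are $C^k$-diffeomorphic for every finite $k$, and are $C^\infty$-diffeomorphic exactly when $t\in A$. Hence diffeomorphism of Engel structures is not a Borel relation. A second construction rules out classification by countable algebraic invariants. Both phenomena occur in every formal homotopy class. The tools are the development map and an infinitely nested arrangement of contact vector fields.}

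\section{Introduction}

By Gray's theorem, a path of contact structures on a closed manifold stays in one diffeomorphism class. Engel structures resemble contact structures in having a single local model, but Gray's theorem fails for them. The cause is their characteristic line field, whose dynamics can change under deformation. This was seen by Gershkovich \cite{Ge}. Golubev \cite{Go} showed that stability returns if the line field is held fixed. Montgomery \cite{Mo} asked what the deformation space is. He cut the canonical examples open so as to remove recurrence, and identified the deformations of the resulting domains with deformations of second order differential equations.

Later work has dealt mainly with classification up to homotopy. Vogel \cite{Vo} proved existence on parallelizable four-manifolds. Casals, P\'erez, del Pino and Presas \cite{CPPP} realized every formal homotopy class, and large families are known to obey an h-principle \cite{CPP,PV}.

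This paper returns to classification up to diffeomorphism, on the uncut manifold. That there are many moduli does not by itself prevent a classification: Riemannian metrics also have functional moduli, and the isometric pairs of metrics on a closed manifold form a closed set. We prove that Engel structures behave much worse. No countable sequence of Borel tests decides whether two of them are diffeomorphic. This is so even for pairs which are close to a canonical example and which no invariant of finite smoothness can separate. For Montgomery's cut domains, in contrast, isomorphism is a Borel relation.

The closest earlier results are the anti-classification theorems of dynamics. They concern measurable conjugacy (Foreman, Rudolph and Weiss \cite{FRW}; Foreman and Weiss \cite{FW}) and topological conjugacy of diffeomorphisms (Foreman and Gorodetski \cite{FG}). We borrow from them the plan of encoding trees in a dynamical system. Their equivalences are coarser than ours. In our examples the conjugacy always exists in every finite degree of smoothness, and the branches of the tree decide whether it can be made infinitely smooth. The parity device in \S 6.1 is adapted from standard constructions in the theory of graph isomorphism \cite{CFI,KST}.

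Our theorems concern neighborhoods of Engel structures having a closed characteristic with trivial holonomy. We do not prove anything about generic Engel structures.

\section{Preliminaries}

\subsection{Definitions}

Manifolds are connected, and objects are $C^\infty$ unless stated otherwise. A plane field $\D$ on a four-manifold $Q$ is {\sc Engel} if $\D^2=[\D,\D]$ has rank 3 and $[\D,\D^2]=TQ$. The condition $[L,\D^2]\subset\D^2$ singles out a line field $L\subset\D$. Its leaves are the {\sc characteristics}.

A closed characteristic has a first return map on a small transversal. It has {\sc trivial holonomy} if the germ of this map is the identity. It is {\sc hyperbolic} if the derivative $P$ of this map has no eigenvalue of modulus one. In that case we call $\big|\log|\det P|\big|$ its {\sc label}. These notions are preserved by any diffeomorphism which takes characteristics to characteristics. There are at most countably many hyperbolic closed characteristics, since they give isolated fixed points of countably many holonomy maps.

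\subsection{Contact three-space}

Write $p=(x,y,z)$ and $\alpha=dz+x\,dy-y\,dx$. Let $\xi=\ker\alpha$, and let $B$ be the closed Euclidean unit ball. A contact vector field $Y$ is determined by its Hamiltonian $H=\alpha(Y)$ and depends linearly on the 1-jet of $H$. It vanishes exactly where $H=0$ and $dH|_\xi=0$. Where $H$ is constant, $Y=H\partial_z$.

A {\sc similarity} is a composition of rotations $R_\phi$ about the $z$-axis, dilations $(\lambda x,\lambda y,\lambda^2z)$, and translations $(x+a,\,y+b,\,z+c+bx-ay)$. Similarities are affine contact maps. One of ratio $\lambda$ takes vertical lines to vertical lines and multiplies vertical distances by $\lambda^2$. Every open set contains the image of $B$ under some similarity.

\subsection{Prolongations and tubes}

Put
$$V_\theta=\cos\theta\,(\partial_x+y\partial_z)+\sin\theta\,(\partial_y-x\partial_z).$$
The plane field $\D_*={\rm span}\{\partial_\theta,V_\theta\}$ on $\R^3\times\R$ is Engel, with $L$ spanned by $\partial_\theta$. It descends to $\R^3\times\R/T\Z$ when $T$ is a positive multiple of $\pi$. For $T=\pi$ it is the {\sc Cartan prolongation} of $\xi$, the canonical structure on the bundle of lines in $\xi$. In the prolongation of any contact three-manifold all characteristics are closed, with trivial holonomy.

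Conversely, let $(Q,\D)$ have a closed characteristic with trivial holonomy. The nearby characteristics are then the fibers of a circle bundle over a small three-ball. This ball carries a contact structure, and the development map of \cite{Mo} is a fiberwise covering from the circle bundle onto its prolongation. By Darboux's theorem and a dilation, the characteristic has a neighborhood isomorphic to
$$(\Omega\times S^1,\D_*),\qquad S^1=\R/T\Z,$$
with $\Omega$ an open neighborhood of $B$. We call this a {\sc tube}.

\subsection{Background results}

A subset of a Polish space is {\sc analytic} if it is a continuous image of a Borel set. An analytic set is {\sc complete} if every analytic subset of the Cantor set is its preimage under some continuous map. Complete analytic sets are not Borel.

\begin{backtheorem}[Suslin; see \cite{Ke}, \S 25]
If $A\subset[0,1]$ is analytic, there are closed sets $F_w\subset[0,1]$, indexed by the finite sequences $w$ of nonnegative integers, such that
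$A=\bigcup_{v\in{\mathbb N}^{\mathbb N}}\bigcap_nF_{v|n}.$
\end{backtheorem}

An equivalence relation is {\sc classifiable by countable structures} if one can assign to each point, in a Borel way, a countable structure (a group, a graph, a chain complex, and so on) whose isomorphism type is a complete invariant.

\begin{backtheorem}[Hjorth \cite{Hj}, Chapter 3]
Let a Polish group act continuously on a Polish space, with all orbits dense and meager. Suppose that for each point $a$, each open $U\ni a$ and each neighborhood $V$ of the identity, the set of points reached from $a$ by finitely many steps in $V$, without leaving $U$, is somewhere dense. Then the orbit relation is not classifiable by countable structures.
\end{backtheorem}

A {\sc formal Engel structure} is a full flag $L\subset\D\subset{\cal E}\subset TQ$ with isomorphisms $\Lambda^2\D\cong{\cal E}/\D$ and $\Lambda^2({\cal E}/L)\cong TQ/{\cal E}$.

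\begin{backtheorem}[del Pino and Vogel \cite{PV}]
Let a formal Engel structure be a genuine one near a closed set with nonempty connected complement. Then it is homotopic, relative to that set, to an Engel structure.
\end{backtheorem}

This is the existence part of their relative h-principle. The overtwisted disc which they require can be inserted in the complement by a formal homotopy.

\section{Global Deformations}

\begin{question}
Can the small deformations of a closed Engel manifold be classified up to diffeomorphism?
\end{question}

{\bf Answer:} Not in general, and not for any of the canonical examples.

\medskip
In the next two theorems, $(Q,\D)$ is an Engel manifold having a closed characteristic with trivial holonomy, and $\cal N$ is any $C^\infty$ neighborhood of $\D$. All structures constructed equal $\D$ outside a tube.

\begin{theorem}
For every analytic set $A\subset[0,1]$ there are smooth paths $\D_t$, $\D'_t$, $0\le t\le1$, of Engel structures in $\cal N$ such that:
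\begin{itemize}
\item[(A)] if $t\in A$, a smooth diffeomorphism of $Q$ takes $\D_t$ to $\D'_t$;
\item[(B)] if $t\notin A$, no smooth diffeomorphism of $Q$ takes the characteristics of $\D_t$ to those of $\D'_t$;
\item[(C)] for every $t$ and every finite $k$, a $C^k$ diffeomorphism takes $\D_t$ to $\D'_t$.
\end{itemize}
\end{theorem}

Write $\|t\|$ for the distance from $t$ to the nearest integer.

\begin{theorem}
There is a smooth loop $\D_t$, $t\in\R/\Z$, of Engel structures in $\cal N$ such that $\D_s$ and $\D_t$ are diffeomorphic if and only if
\begin{equation}
\|2^{m^3}(s-t)\|=O(2^{-jm})\ \mbox{ as } m\to\infty,\ \mbox{ for every } j. \label{sub}
\end{equation}
The members of this loop are not classifiable by countable structures.
\end{theorem}

\begin{theorem}
Every formal Engel structure on a four-manifold is homotopic to an Engel structure satisfying the hypothesis of Theorems 1 and 2.
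\end{theorem}

\begin{corollary}
Let $Q$ be closed. Among the Engel structures in any given formal homotopy class on $Q$, the diffeomorphic pairs form a complete analytic set, and diffeomorphism is not classifiable by countable structures. The same holds within every neighborhood of a Cartan prolongation.
\end{corollary}

So there is no Borel complete invariant with values in a Polish space. There is none even if its values need only agree up to some Borel equivalence relation.

{\sc Remark.} By (B), the theorem holds as stated for the even contact structures $\D_t^2$ and $(\D'_t)^2$. The case $A=\emptyset$ already gives smooth Engel structures which are $C^k$-diffeomorphic for all $k$ but not $C^\infty$-diffeomorphic.

\medskip
Compare this with the cut domains of \cite{Mo}. Such a domain consists of the contact directions lying between two independent Legendrian direction fields on a closed contact three-manifold. The following is a quick consequence of results of Montgomery and Cartan.

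\begin{proposition}
For these domains, orientation preserving Engel isomorphism is an $F_\sigma$ relation.
\end{proposition}

Thus cutting does not restore Gray's theorem, but it does make the isomorphism problem Borel.

\section{From Contact Vector Fields to Engel Structures}

Let $Y$ be a contact vector field supported in $B$. Following the realization lemma of \cite{Mo}, define
$$\D_Y={\rm span}\{\partial_\theta+Y,\ V_\theta\}$$
on the tube, and $\D_Y=\D$ elsewhere.

\begin{lemma}[Lifting lemma]
If $Y$ is $C^1$-small, then $\D_Y$ is Engel and its characteristics in the tube are the orbits of $\partial_\theta+Y$. If $Y'$ is another such field, and $h_*Y=Y'$ for a contact diffeomorphism $h$ of class $C^k$, $2\le k\le\infty$, supported in $B$, then a $C^{k-1}$ diffeomorphism of $Q$ takes $\D_Y$ to $\D_{Y'}$.
\end{lemma}

{\sc Proof:} A contact diffeomorphism $f$ supported in $B$ acts on the directions $V_\theta$. This action lifts uniquely to a map $\hat f$ of $\R^3\times\R$ which is the identity outside $B\times\R$. The lift preserves $\D_*$, is increasing in $\theta$, and commutes with the shift $S(p,\theta)=(p,\theta+T)$. The assignment $f\mapsto\hat f$ is a homomorphism.

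Let $\psi_s$ be the flow of $Y$. The generator of $\hat\psi_s$ is $Y+b\,\partial_\theta$, where $b$ is linear in the 1-jet of $Y$. We take $Y$ so small that $|b|\le1/2$. The development map is
$$\Delta_Y(p,\theta)=\hat\psi_{-\theta}(p,\theta).$$
Along an orbit of $\partial_\theta+Y$ it has the form $\Delta_Y(\psi_\theta p,\theta)=(p,a(p,\theta))$. Its velocity there is $(1-b)\,d\hat\psi_{-\theta}(\partial_\theta)$, so $\partial a/\partial\theta>0$. For fixed $c$, the last coordinate of $\hat\psi_\theta(p,c)$ differs from $c$ by at most $|\theta|/2$. Hence $a(p,\theta)>c$ for large positive $\theta$, and $a(p,\theta)<c$ for large negative $\theta$. So $\Delta_Y$ is a diffeomorphism of $\R^3\times\R$.

It takes $\partial_\theta+Y$ to a multiple of $\partial_\theta$. It takes $V_\theta$ into $\D_*$, because on each level of $\theta$ it agrees with an automorphism of $\D_*$. Thus it takes $\D_Y$ to $\D_*$, which proves the first assertion.

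For the second, set $\Phi=\Delta_{Y'}^{-1}\circ\hat h\circ\Delta_Y$. This map is $C^{k-1}$, takes $\D_Y$ to $\D_{Y'}$, and is the identity outside $B\times\R$. We have $\Delta_YS=\hat\psi_{-T}S\Delta_Y$, and likewise for the flow $\psi'$ of $Y'$. Since $h\psi_{-T}=\psi'_{-T}h$, it follows that $\Phi S=S\Phi$. So $\Phi$ descends to the tube and extends to $Q$ by the identity. QED

\section{Markers, Walls and Gauges}

\subsection{Markers and walls}

The standard {\sc marker} is the contact vector field with Hamiltonian
$$2z\exp\big(-|p|^2/(1-|p|^2)\big)$$
for $|p|<1$, extended by zero. Its only zero in the open ball is the origin, where its linear part is $x\partial_x+y\partial_y+2z\partial_z$.

The standard {\sc wall} is the contact vector field with Hamiltonian
$$\exp\big(-1/((1-|p|^2)(|p|^2-0.81))\big)$$
on the shell $0.9<|p|<1$, extended by zero. It has no zero in the open shell.

A {\sc piece} of strength $\epsilon>0$ is $\epsilon$ times the push-forward of one of these fields by a similarity. The interior of its support is connected and invariant, and the piece is real analytic there. Elsewhere it vanishes to infinite order.

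For a given Engel structure, let $\U\subset Q$ denote the union of the closed characteristics with trivial holonomy. It is open.

\begin{lemma}[Recognition lemma]
Let $Y$ be $C^1$-small, and be a $C^\infty$-convergent sum of pieces with disjoint supports in $B$. Then for $\D_Y$:
\begin{itemize}
\item[(i)] the hyperbolic closed characteristics in the tube are the circles over the centers of the markers, and a marker of strength $\epsilon$ gives the label $4T\epsilon$;
\item[(ii)] $\U$ meets the tube in $(\Omega\setminus{\rm supp}\,Y)\times S^1$.
\end{itemize}
\end{lemma}

{\sc Proof:} The return maps are germs of maps $\psi_{nT}$, $n\geq1$. If $p$ is fixed by $\psi_{nT}$ and $Y(p)\ne0$, then $Y(p)$ is an eigenvector with eigenvalue 1. At a zero of $Y$ other than the center of a marker, $DY=0$. At a center the eigenvalues of $DY$ are $\epsilon,\epsilon,2\epsilon$. This proves (i).

Suppose that $\psi_{nT}$ is the identity near a point interior to the support of a piece. By analyticity it is the identity on that support. The flow of this piece is then a smooth circle action on $\R^3$ which fixes an open set. Such an action is trivial, a contradiction. These interior points are dense in ${\rm supp}\,Y$ and $\U$ is open, so $\U$ misses ${\rm supp}\,Y\times S^1$. Off the support the return map is the identity. QED

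\medskip
In what follows, markers of different kinds are given different strengths, and $4T\epsilon$ is never the label of a hyperbolic closed characteristic of $\D$. Only countably many values are excluded, so the strengths can still be as small as we wish. The label then identifies the kind of marker within the whole of $Q$.

\subsection{Gauges}

A {\sc gauge} of spacing $\delta\le 1$, length $\ell$ and reading $d$, where $|d|\le\delta/4$, consists of $\ell+1$ markers. Each is dilated by the ratio $\delta/8$ and translated vertically. They are centered on the $z$-axis at the heights
$$d,\ \delta,\ 2\delta,\ \dots,\ \ell\delta .$$

\begin{lemma}[Gauge lemma]
Consider two gauges which differ only in their readings $d$, $d'$.
\begin{itemize}
\item[(i)] There is a contact diffeomorphism $\tau$, supported in $|p|\le3\delta/4$, which takes the first gauge to the second. If $k\geq 1$ and $|d-d'|\le\delta^{k+1}$, then
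$$\|\tau-{\rm id}\|_{C^k}\le C_k|d-d'|\,\delta^{-k-1}.$$
\item[(ii)] Place the two gauges by similarities $g,g'$ of the same ratio $\lambda\le1$. Let $f$ be a smooth map, defined near the segment joining the centers of the first, which takes these centers to the corresponding centers of the second. Then
$$|d-d'|\le (j+1)\,\|f\|_{C^j}\,\delta^j\qquad(2\le j\le\ell).$$
\end{itemize}
\end{lemma}

{\sc Proof:} Fix a bump function $\chi$ equal to 1 on $|p|\le1/2$ and supported in $|p|\le3/4$. Let $\tau$ be the time-one map of the Hamiltonian $(d'-d)\chi(p/\delta)$. It translates the lowest marker by $d'-d$ and fixes the others. The $C^k$ norm of its generating field is at most a constant times $|d-d'|\delta^{-k-1}$. This gives (i).

For (ii), let $u(z)$ be the third coordinate of $f(g(0,0,z))-g'(0,0,z)$. Then $u$ vanishes at $\delta,\dots,j\delta$, and $|u^{(j)}|\le\lambda^{2j}\|f\|_{C^j}$. The remainder formula for interpolation gives
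$$|u(d)|\le\frac{\lambda^{2j}\|f\|_{C^j}}{j!}\prod_{i=1}^j|d-i\delta|\le(j+1)\lambda^{2j}\|f\|_{C^j}\delta^j.$$
On the other hand $u(d)=\lambda^2(d'-d)$. QED

\section{Proofs}

\subsection{The construction for Theorem 1}

{\sc The tree.} Take the sets $F_w$ of Background Theorem 1. We first insert a delay. Assign $[0,1]$ to every sequence $(k,v_1,\dots,v_n)$ with $n\le k$, and to the empty sequence. Assign $F_{(v_{k+1},\dots,v_n)}$ when $n>k$. The new family defines the same set $A$.

Now encode a sequence $(v_0,v_1,\dots)$ by the binary word $0^{v_0}1\,0^{v_1}1\cdots$. To a finite binary word $\sigma$ attach the set belonging to its completed blocks, and call this set $F_\sigma$. Say that an infinite binary word $\beta$ {\sc admits} $t$ if $t\in F_\sigma$ for every prefix $\sigma$ of $\beta$. Then:
\begin{itemize}
\item[(a)] $t\in A$ if and only if some word with infinitely many ones admits $t$;
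\item[(b)] for every $k$, the word $0^k1^{k+1}000\cdots$ admits every $t$.
\end{itemize}
Choose smooth functions $e_\sigma:[0,1]\to[0,1]$ vanishing exactly on $F_\sigma$. Put
$$r(\sigma)=4+\mbox{(the number of ones in $\sigma$)}.$$

{\sc The cells.} For each $\sigma$ we will choose a small number $\delta_\sigma$, a large integer $\nu_\sigma$ and a similarity $\iota_\sigma$. Define
\begin{equation}
d_\sigma(t)=\delta_\sigma^{\,r(\sigma)}+\sum_{\omega}e_\omega(t)\,\delta_\sigma^{\,r(\omega)}, \label{read}
\end{equation}
where $\omega$ runs over the prefixes of $\sigma$, including $\sigma$. Fix similarities $\iota^0,\iota^1$ taking $B$ to disjoint subsets of $|p|\le1/2$.

A {\sc cell} has a type $\sigma$, a state $s\in\{0,1\}$ and a placement $g$, which is a similarity. It occupies $g(B)$. Its contents are the images under $g$ of:
\begin{itemize}
\item the standard wall;
\item a gauge of spacing $\delta_\sigma$, length $r(\sigma)+1$ and reading $s\,d_\sigma(t)$;
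\item a ring of $2\nu_\sigma$ {\sc pair cells}, with placements $R_{\pi i/\nu_\sigma}\iota_\sigma$, $i\in\Z/2\nu_\sigma$.
\end{itemize}
In its own coordinates, the $i$th pair cell contains the standard wall and two cells. One has type $\sigma0$, placement $\iota^0$ and state $i$. The other has type $\sigma1$, placement $\iota^1$ and state $i+s$. States are read modulo 2. So {\it the states of the two cells in a pair add up to the state of their parent}.

We start from one cell of empty type, placed by the identity. There are finitely many placements of each type, and they do not depend on $t$ or on the initial state.

{\sc The choices.} These are made by induction on the length $n$ of $\sigma$. Write $r=r(\sigma)$. Fix a function $\chi_1(|p|)$ equal to 1 for $0.3\le|p|\le0.7$ and supported in $0.2\le|p|\le0.8$. Let $\rho_\sigma$ be the flow of the Hamiltonian $(x^2+y^2)\chi_1$ for time $\pi/\nu_\sigma$. It equals $R_{\pi/\nu_\sigma}$ on $0.3\le|p|\le0.7$. Let $\tau_\sigma$ be the map of Lemma 3(i) which changes the reading from $0$ to $\delta_\sigma^r$. That lemma shows that $\tau_\sigma^{\pm1}$ is within $O(\delta_\sigma)$ of the identity in $C^{r-2}$.

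Choose $\delta_\sigma\le2^{-n}$ so small, and $\nu_\sigma$ so large, that the gauge lies in $|p|\le0.1$, that $d_\sigma\le\delta_\sigma/4$, and that
\begin{equation}
\|g\kappa g^{-1}-{\rm id}\|_{C^{r-2}}\le2^{-n-3} \label{small}
\end{equation}
for $\kappa=\rho_\sigma,\tau_\sigma,\tau_\sigma^{-1}$ and every placement $g$ of type $\sigma$. Then choose $\iota_\sigma$, of ratio less than one, so that the pair cells are disjoint, lie in $0.4\le|p|\le0.6$, and have diameter at most $2^{-n}$ after placement.

The strengths are chosen last. The strength of a marker depends only on $\sigma$ and on its position in the order of the gauge, and is different for different such data. The strength of a wall depends only on $\sigma$ and on whether it bounds a cell or a pair cell. Let $Y^s_t$ be the sum of all the pieces when the initial cell has state $s$. Each type contributes finitely many pieces, depending smoothly on $t$. So if the strengths decrease fast enough, both sums converge in $C^\infty([0,1]\times\R^3)$ and are as small as we like. Set
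$$\D_t=\D_{Y^0_t},\qquad\D'_t=\D_{Y^1_t}.$$
These are smooth paths of Engel structures in $\cal N$.

\subsection{Proof of parts (A) and (C)}

Suppose that $\beta=\beta_0\beta_1\cdots$ admits $t$. Write $\beta|n$ for its prefix of length $n$. By (\ref{read}), $d_\sigma(t)=\delta_\sigma^{r(\sigma)}$ for each such prefix $\sigma$.

Define a contact diffeomorphism $f_n$ as follows. On each cell of $Y^0_t$ of type $\sigma=\beta|n$, with placement $g$ and state $s$, let
$$f_n=g\kappa g^{-1},\qquad\kappa=\rho_\sigma^{\,1-\beta_n}\,\tau_\sigma^{\,1-2s}.$$
Elsewhere let $f_n$ be the identity. Put $h_n=f_0\circ\cdots\circ f_{n-1}$, with $h_0={\rm id}$.

{\sc Claim.} Off the cells of type $\beta|n$, the map $h_n$ takes $Y^0_t$ to $Y^1_t$. On a cell of type $\beta|n$ with placement $g$, it equals $g'g^{-1}$, where $g'$ places a cell of $Y^1_t$ of the same type and the opposite state.

This holds for $n=0$. Assume it for $n$, and take such a cell, of state $s$. On it $h_{n+1}=g'\kappa g^{-1}$. The map $\kappa$ fixes the wall, and turns the gauge of state $s$ into the gauge of state $s+1$. The $i$th pair of the source has states $(i,i+s)$.

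If $\beta_n=1$, this pair goes to the $i$th pair of the target, whose states are $(i,i+s+1)$. If $\beta_n=0$, it goes to the pair numbered $i+1$, whose states are $(i+1,i+s)$. In both cases the cell of type $\sigma\beta_n$ changes state, and the other cell keeps its state. Two cells of equal type and state have the same contents in their own coordinates. The claim follows.

\medskip
The two factors of $\kappa$ have disjoint supports, so (\ref{small}) applies to $f_n$. In particular
$$\|Dh_n-I\|\le\prod_{j\geq0}(1+2^{-j-3})-1<1/2.$$
The difference $h_{n+1}-h_n$ vanishes off the cells of type $\beta|n$. On each of these cells $h_n$ is affine, so the difference is $Dh_n\cdot(f_n-{\rm id})$. Therefore
$$\|h_{n+1}-h_n\|_{C^{r(\beta|n)-2}}\le2^{-n-2}.$$
It follows that $h_n$ converges in $C^k$ whenever $k\le\sup_nr(\beta|n)-2$. The limit $h$ is supported in $B$ and satisfies $\|Dh-I\|\le1/2$, so it is a contact diffeomorphism. By the claim, $h_*Y^0_t=Y^1_t$ on the dense set where the sequence is eventually constant, and hence everywhere.

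If $t\in A$, choose $\beta$ by (a). Then $h$ is smooth, and Lemma 1 gives (A). For arbitrary $t$ and $k$, choose $\beta$ by (b). Then $h$ is $C^{k+3}$, and Lemma 1 gives (C). QED

\subsection{Proof of part (B)}

Let $\Phi$ be a smooth diffeomorphism of $Q$ taking the characteristics of $\D_t$ to those of $\D'_t$. We must show that $t\in A$.

{\sc Step 1: $\Phi$ respects the nesting.} The {\sc room} of a cell or pair cell is the open region inside its wall, with its markers and the cells or pair cells within it removed. It is connected. In this step we identify each subset of $B$ with its product with $S^1$.

By Lemma 2(ii), each room is a component of $\U$. The support of each marker and of each wall is a component of $Q\setminus\U$. A marker touches exactly one component of $\U$, and a wall touches exactly two. The map $\Phi$ takes the set $\U$ of the source onto that of the target. So it preserves components and the relation of touching.

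By Lemma 2(i) and our choice of labels, $\Phi$ takes each marker to a marker of the same kind, and the circle over its center to the circle over the center. Hence it takes the room of a cell of type $\sigma$ to the room of a cell of type $\sigma$. We say that these two cells are {\sc matched}. The centers in the gauge of a cell go, in order, to the centers in the gauge of the matched cell.

The rooms of the pair cells inside cells of type $\sigma$ are the only components of $\U$ which adjoin, across walls, rooms of all three types $\sigma$, $\sigma0$ and $\sigma1$. So $\Phi$ takes such rooms to such rooms. Consequently, if $C$ is matched with $C'$, the two cells in any pair of $C$ are matched with the two cells in a single pair of $C'$.

{\sc Step 2: a branch.} The initial cells are matched and have opposite states. Suppose that $C$ and $C'$ are matched and have opposite states. The states in a pair add up to the state of the parent. So in any pair of $C$, one of the two cells is matched with a cell of opposite state inside $C'$.

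By induction we obtain an infinite word $\beta$ and nested sequences $C_n$, $C'_n$ of matched cells of type $\beta|n$ with opposite states. They shrink to points $c$ and $c'$.

{\sc Step 3: reading the gauges.} By continuity, $\Phi(c,0)\in\{c'\}\times S^1$. So for $p$ near $c$ we may write $\Phi(p,0)=(f(p),\vartheta(p))$, with $f$ smooth. For large $n$, the map $f$ is defined on $C_n$ and takes the centers of its gauge to those of $C'_n$. The two placements have the same ratio, and the readings differ by $d_\sigma(t)$, where $\sigma=\beta|n$. Lemma 3(ii) gives constants $K_j$, independent of $n$, with
\begin{equation}
d_\sigma(t)\le K_j\,\delta_\sigma^{\,j},\qquad2\le j\le r(\sigma)+1, \label{test}
\end{equation}
for all large $n$. Recall that $\delta_\sigma\to0$.

If $\beta$ had finitely many ones, $r(\sigma)$ would eventually equal a constant $r$. Then (\ref{read}) and (\ref{test}) would give $\delta_\sigma^r\le K_{r+1}\delta_\sigma^{r+1}$, which is impossible. So $\beta$ has infinitely many ones.

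Now let $\omega$ be a prefix of $\beta$ and take $j=r(\omega)+1$. The same two formulas give $e_\omega(t)\le K_j\delta_\sigma$ for all large $n$, so $e_\omega(t)=0$. Thus $\beta$ admits $t$, and $t\in A$ by (a). QED

\subsection{Proof of Theorem 2}

No walls are needed here. Put $N_m=2^{m^3}$. For each $n\ge2$ translate a gauge of length $n$ and spacing $\delta_n=16^{-n}$ vertically by $2^{-n}$. Give it the reading
$$d_n(t)=\frac{\delta_n}4\cos(2\pi N_mt)\ \mbox{ if } n=2m,\qquad d_n(t)=\frac{\delta_n}4\sin(2\pi N_mt)\ \mbox{ if } n=2m+1.$$
Give all the markers distinct and rapidly decreasing strengths. Their sum $Y_t$ is smooth in $(t,p)$ and as small as we like. Let $\D_t=\D_{Y_t}$. Condition (\ref{sub}) is equivalent to
\begin{equation}
|d_n(s)-d_n(t)|=O(\delta_n^{\,j})\ \mbox{ for every } j. \label{rapid}
\end{equation}

If (\ref{rapid}) holds, the maps supplied by Lemma 3(i) have disjoint supports and tend to the identity summably in every $C^k$. Together they form a smooth contact diffeomorphism taking $Y_s$ to $Y_t$. Lemma 1 then applies.

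Conversely, let $\Phi$ take $\D_s$ to $\D_t$. By Lemma 2(i) it takes the circle over each center to the circle over the corresponding center. The centers accumulate at the origin. As in Step 3 above, the first component of $\Phi(\cdot,0)$ is a smooth map near the origin, and Lemma 3(ii) yields (\ref{rapid}).

For the last assertion let $X=\prod_{m\ge1}\R/\Z$, and let
$$\Gamma=\{a\in X:\ 2^{jm}\|a_m\|\to0\ \mbox{ for every } j\}.$$
The norms $\sup_m2^{jm}\|a_m\|$ make $\Gamma$ a Polish group, which acts continuously on $X$ by translation. It contains the finitely supported sequences, so its orbits are dense. The orbit of $a$ is meager, since it lies in the union over $M$ of the closed nowhere dense sets
$$\{a':\ \|a'_m-a_m\|\le1/4\ \mbox{ for all } m\ge M\}.$$
A neighborhood of $a$ contains a product of open arcs and circles around $a$. Any point of this product which differs from $a$ in finitely many coordinates is reached by arbitrarily small steps inside the product. Such points are dense in it. By Background Theorem 2, the orbit relation is not classifiable by countable structures.

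Represent $a_m$ in $[0,1)$, and define the Borel map
$$t(a)=\sum_{m\ge1}\frac{\lfloor a_mN_{m+1}/N_m\rfloor}{N_{m+1}}.$$
Then $\|N_mt(a)-a_m\|\le2N_m/N_{m+1}\le2^{-3m^2}$. So $a-a'\in\Gamma$ if and only if $t(a)$ and $t(a')$ satisfy (\ref{sub}). A classification of the $\D_t$ by countable structures would therefore classify the orbits of $\Gamma$. QED

\subsection{Proof of Theorem 3}

Over a small ball $U\subset Q$ the formal structure is given by an adapted framing. Embed a tube with $T=2\pi$ in $U$, taking $\Omega$ to be a ball. The structure $\D_*$ also has an adapted framing, formed from $\partial_\theta$, $V_\theta$ and their brackets. Comparing the two framings gives a map from the tube to $GL_4(\R)$.

After reflecting the embedding if necessary, this map has positive determinant. Precomposing the embedding with $(p,\theta)\mapsto(R_\theta p,\theta)$ changes its class in $\pi_1GL_4^+(\R)=\Z/2$. So we may take the map to be null-homotopic. A formal homotopy supported in $U$ then makes the structure equal to $\D_*$ near $B\times S^1$. The complement of this set is connected, and Background Theorem 3 finishes the proof. QED

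\subsection{Proofs of Corollary 1 and Proposition 1}

For closed $Q$, the Engel structures and the diffeomorphisms form Polish spaces. The set of diffeomorphic pairs is the projection of a closed set, so it is analytic. By Theorem 1, every analytic subset of $[0,1]$ is its preimage under a continuous map $t\mapsto(\D_t,\D'_t)$. So it is complete. The statement about countable structures follows from Theorem 2, and Theorem 3 places both constructions in any formal class. This proves the corollary.

By Theorem 2 of \cite{Mo}, two cut domains are isomorphic, preserving orientations, exactly when a diffeomorphism $f$ of the three-manifold takes one pair of Legendrian direction fields to the other. Cartan \cite{Ca} attaches to such a pair a bundle with a canonical framing, by a construction involving finitely many derivatives. Hence there is a $k$ such that any $C^k$ map $f$ as above lifts to a $C^1$ map preserving smooth framings. The lift commutes with the flows of the framings, so $f$ is smooth.

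By the Arzel\`a--Ascoli theorem, the pairs of domains related by an $f$ with
$$\|f\|_{C^{k+1}}\le n,\qquad\|f^{-1}\|_{C^{k+1}}\le n$$
therefore form a closed set. The isomorphism relation is the union of these sets over $n$. QED

\end{document}
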